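\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbb H}
\newcommand{\s}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[CMC surfaces with constant intrinsic curvature]{Constant mean curvature surfaces with constant intrinsic curvature in $\s^2\times\R$ and $\h^2\times\R$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Daniel, Domingos and Vit\'orio classifying the surfaces of $\s^2\times\R$ and $\h^2\times\R$ that have non-zero constant mean curvature and constant intrinsic curvature. The proof uses the Gauss and Codazzi equations in a principal frame and the equality of the mixed partial derivatives of one function. It needs neither the Weitzenb\"ock-Bochner formula nor the Abresch-Rosenberg differential.
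\end{abstract}

\maketitle

\section{Introduction}

This note is about surfaces whose mean curvature $H$ and intrinsic curvature $K$ are both constant. In a $3$-dimensional space form, the Gauss equation forces the principal curvatures of such a surface to be constant, and the classification goes back to Levi-Civita \cite{LC} and Cartan \cite{Ca}. In the product $\M^2_c\times\R$, where $\M^2_c$ is the sphere or the hyperbolic plane of curvature $c\neq0$, the Gauss equation also involves the angle function $\nu$, and the principal curvatures may vary.

Daniel \cite{D15} solved the problem in $\M^2_c\times\R$ for $H=0$, and Daniel, Domingos and Vit\'orio \cite[Theorem 3.3]{DDV} solved it for $H\neq0$. In the latter case there are, besides the vertical cylinders, only two surfaces for each admissible $H$, and they have $c<0$ and $K=4H^2+c<0$. One was found by Abresch and Rosenberg \cite{AR} and studied by Leite \cite{Le}. The other belongs to the family of screw motion surfaces of Sa Earp and Toubiana \cite{ST}. The classifications in $\mathbb E(\kappa,\tau)$, $\s^2\times\s^2$ and $\h^2\times\h^2$ given in \cite{DDV} are applications of this theorem; we do not revisit them.

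The only proof we know of is the one in \cite{DDV}, which runs as follows. The Weitzenb\"ock-Bochner formula yields a first order relation between $\nu$ and the height function $h$. This relation is inserted into the equation $\Delta\log q=4K$, where $q$ is the normalized squared norm of the Abresch-Rosenberg differential. The outcome is a polynomial equation for $\nu$ of degree at most $20$. Its coefficient of degree $20$ cancels, and its coefficient of degree $18$ is found to be a non-zero multiple of $4H^2+c-K$. The surfaces are then identified through an existence and uniqueness theorem for isometric immersions.

Our purpose is to prove the same theorem (Theorem \ref{main}) without these computations. Let $S$ be the shape operator and $T=\nabla h$. We show that the differential of $u=\langle ST,T\rangle$ is a combination of $\dif\nu$ and $\dif h$ whose coefficients depend only on $\nu$ and $u$, and are affine in $u$ (Proposition \ref{key}). Where $T$ is not a principal direction, $(\nu,h)$ are coordinates, and the equality of the mixed partial derivatives of $u$ shows that $u$ does not depend on $h$. A \emph{linear} equation then gives $K=4H^2+c$, and we arrive at the screw motion surface. Where $T$ is a principal direction and $\nu\neq0$, the principal curvatures satisfy a \emph{quadratic} equation with constant coefficients, and we arrive at the surface of Abresch, Rosenberg and Leite.

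Several ingredients have antecedents. The statement, and the idea of working with the pair $(\nu,h)$, come from \cite{DDV}, which builds on \cite{D15}; Remark \ref{compare} makes the link with that proof precise. The Codazzi equation in a principal frame is a classical tool, applied for instance by Chaves and Santos \cite{CS} to surfaces of $\M^2_c\times\R$ with constant principal curvatures. Surfaces of $\h^2\times\R$ on which $T$ is principal were studied by Dillen, Munteanu and Nistor \cite{DMN}, and constant mean curvature (CMC) surfaces with constant angle were classified by Espinar and Rosenberg \cite{ER}. Our argument depends on none of these results. Apart from textbook facts, it uses only the structure equations recalled in Theorem \ref{structure} and the analyticity of CMC surfaces.

Section \ref{sec2} contains the structure equations, the first examples and the formula for $\dif u$. In Section \ref{sec3} we describe the screw motion surface and prove the classification.

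\section{The angle and height functions in a principal frame}\label{sec2}

Surfaces are connected, smooth and immersed. Let $\Sigma$ be a surface in $\M^2_c\times\R$, $c\neq0$, with metric $\dif s^2$, connection $\nabla$, unit normal $N$ and shape operator $S$, so that $2H=\tr S$. The height function $h$ is the restriction to $\Sigma$ of the coordinate $t$ of the factor $\R$. We write $\partial_t=T+\nu N$, where $T=\nabla h$ is tangent and $\nu$ is the angle function.

\begin{theorem}[Daniel, \cite{D09}]\label{structure}
For all vector fields $X,Y$ tangent to $\Sigma$,
\begin{gather}
K=\det S+c\nu^2,\tag{C1}\label{C1}\\
(\nabla_XS)Y-(\nabla_YS)X=c\nu\big(\langle Y,T\rangle X-\langle X,T\rangle Y\big),\tag{C2}\label{C2}\\
\nabla_XT=\nu SX,\tag{C3}\label{C3}\\
\nabla\nu=-ST,\tag{C4}\label{C4}\\
\|T\|^2=1-\nu^2.\tag{C5}\label{C5}
\end{gather}
\end{theorem}

These are the Gauss and Codazzi equations, together with the fact that $\partial_t$ is a parallel unit field. We do not need the converse proved in \cite{D09}. The trace of \eqref{C3} is
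\begin{equation}\label{laph}
\Delta h=2H\nu.
\end{equation}
Scaling the ambient metric multiplies $c$, $K$ and $H^2$ by a common factor. We therefore write the examples in $\h^2_c\times\R$ only for $c=-1$.

\begin{example}[Vertical cylinders]\label{cyl}
If $\nu\equiv0$, then $\partial_t$ is tangent to $\Sigma$, so $\Sigma$ is locally of the form $\gamma\times\R$ for a curve $\gamma\subset\M^2_c$. Such a cylinder is flat, and its mean curvature is half the geodesic curvature of $\gamma$. When $H$ is constant, $\gamma$ extends to a unique complete curve of geodesic curvature $2H$, and the cylinder over this curve contains all of $\Sigma$.
\end{example}

\begin{example}[ARL-surfaces]\label{arl}
Let $0<4H^2<1$ and $a=\sqrt{1-4H^2}$. In the upper half-plane model of $\h^2$, consider the immersion
\[
\R^2\to\h^2\times\R,\qquad(\sigma,\tau)\mapsto\big((\tau,e^{-a\sigma}),\,2H\sigma\big).
\]
Its metric and height function are
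\begin{equation}\label{arldata}
\dif s^2=\dif\sigma^2+e^{2a\sigma}\dif\tau^2,\qquad h=2H\sigma.
\end{equation}
This is the hyperbolic plane of curvature $K=-a^2=4H^2-1$. By \eqref{C5}, $\nu=a$ for the upward normal. Since $\Delta h=2Ha$, the mean curvature is $H$ by \eqref{laph}. This is the Abresch-Rosenberg-Leite surface, or ARL-surface, of \cite[Example 2.7]{DDV}.
\end{example}

We will recognize the examples from their metric and height function, by means of the following standard observation. Here $\M^2_K$ is the complete simply connected surface of curvature $K$.

\begin{lemma}\label{rigid}
Let $f:\Sigma\to\M^2_c\times\R$ and $F:\M^2_K\to\M^2_c\times\R$ be CMC isometric immersions, with height functions $h$ and $h_F$, and let $\Sigma$ have constant curvature $K$. Suppose that on a non-empty open set $U\subset\Sigma$ where $\nu\neq0$ there is a local isometry $\psi:U\to\M^2_K$ with $h=h_F\circ\psi$. Then $f(\Sigma)\subset F(\M^2_K)$, up to an isometry of $\M^2_c\times\R$.
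\end{lemma}

\begin{proof}
The $\M^2_c$-components of $f$ and $F\circ\psi$ both pull the metric of $\M^2_c$ back to $\dif s^2-\dif h^2$, which is positive definite on $U$ by \eqref{C5}. On a small disk they therefore differ by an isometry of $\M^2_c$, and we may assume that $f=F\circ\psi$ there. After replacing $\Sigma$ by its universal cover, we can extend $\psi$ from this disk to a local isometry $\Sigma\to\M^2_K$, the developing map. CMC surfaces are real analytic, being locally graphs of solutions of an analytic elliptic equation \cite{Mo}, and local isometries between analytic metrics are analytic. Hence $f=F\circ\psi$ everywhere.
\end{proof}

From now on $H$ and $K$ are constant, and we set
\[
m=H^2-K+c.
\]
Let $U\subset\Sigma$ be a connected open set without umbilical points, carrying an orthonormal frame $\{e_1,e_2\}$ with
\[
Se_i=k_ie_i,\qquad k_1=H+\mu,\qquad k_2=H-\mu,\qquad\mu\neq0.
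\]
We prescribe neither the sign of $\mu$ nor an orientation, so we are free to exchange $e_1$ and $e_2$; this changes $\mu$ into $-\mu$. For a function $\varphi$ we write $\varphi_i=\dif\varphi(e_i)$, and we put $\omega(X)=\langle\nabla_Xe_1,e_2\rangle$.

\begin{lemma}\label{frame}
On $U$ we have
\begin{gather}
\mu^2=H^2-K+c\nu^2,\qquad c(h_1^2+h_2^2)=m-\mu^2,\label{F1}\\
\nu_i=-k_ih_i,\qquad\mu\mu_i=-c\nu k_ih_i,\label{F2}\\
\dif h_1(X)=\nu k_1\langle X,e_1\rangle+h_2\,\omega(X),\qquad
\dif h_2(X)=\nu k_2\langle X,e_2\rangle-h_1\,\omega(X),\label{F3}\\
2\mu^2\omega(e_1)=c\nu(2\mu-H)h_2,\qquad
2\mu^2\omega(e_2)=c\nu(2\mu+H)h_1.\label{F4}
\end{gather}
\end{lemma}

\begin{proof}
Equations \eqref{F1} follow from \eqref{C1} and \eqref{C5}. The first equation of \eqref{F2} is \eqref{C4}, and the second follows from it because $\mu\,\dif\mu=c\nu\,\dif\nu$. Equations \eqref{F3} are \eqref{C3} for $T=h_1e_1+h_2e_2$. Finally,
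\[
(\nabla_{e_1}S)e_2=2\mu\,\omega(e_1)e_1-\mu_1e_2,\qquad
(\nabla_{e_2}S)e_1=\mu_2e_1+2\mu\,\omega(e_2)e_2,
\]
so \eqref{C2} reads
\[
2\mu\,\omega(e_1)=\mu_2+c\nu h_2,\qquad 2\mu\,\omega(e_2)=-\mu_1+c\nu h_1.
\]
Multiplying by $\mu$ and using \eqref{F2} gives \eqref{F4}.
\end{proof}

\begin{proposition}\label{key}
On $U$, the function $u=\langle ST,T\rangle=k_1h_1^2+k_2h_2^2$ satisfies
\begin{equation}\label{du}
\dif u=2\nu\,(m\,\dif h-H\,\dif\nu)+\frac{\nu}{\mu^2}\,(3cu-2Hm)\,(\dif\nu+H\,\dif h).
\end{equation}
\end{proposition}

\begin{proof}
Both sides are unchanged when $e_1$ and $e_2$ are exchanged, so it is enough to evaluate them on $e_1$. By \eqref{F3},
\[
u_1=\mu_1(h_1^2-h_2^2)+4\mu h_1h_2\,\omega(e_1)+2\nu k_1^2h_1.
\]
We multiply by $\mu$ and insert \eqref{F2} and \eqref{F4}, noting that $4\mu-2H=k_1-3k_2$:
\begin{align*}
\mu u_1&=\nu h_1\big(-ck_1(h_1^2-h_2^2)+c(k_1-3k_2)h_2^2+2\mu k_1^2\big)\\
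&=\nu h_1\big(-3cu+2ck_1(h_1^2+h_2^2)+2\mu k_1^2\big)\\
&=\nu h_1\big(-3cu+2k_1(m+H\mu)\big)&&\text{by \eqref{F1}}\\
&=\nu h_1\big(2\mu(m+Hk_1)-(3cu-2Hm)\big).
\end{align*}
Since $\nu_1=-k_1h_1$ and $\nu_1+Hh_1=-\mu h_1$, this is $\mu$ times the right-hand side of \eqref{du} evaluated on $e_1$.
\end{proof}

\section{CMC surfaces with constant intrinsic curvature}\label{sec3}

One more example enters the classification.

\begin{example}[Helicoidal surfaces]\label{helicoid}
Let $0<4H^2<1$ and $a=\sqrt{1-4H^2}$. View $\h^2$ as the hyperboloid $\{(x,\zeta)\in\R\times\C:x^2-|\zeta|^2=1,\ x>0\}$ with the metric $|\dif\zeta|^2-\dif x^2$, and define $F:\R^2\to\h^2\times\R$ by
\[
F(\sigma,\tau)=\Big(\frac{\cosh a\sigma}{a},\ e^{ia\tau}\Big(\frac{2H}{a}\cosh a\sigma-i\sinh a\sigma\Big),\ 2H\sigma+a\tau\Big).
\]
The partial derivatives are
\begin{align*}
F_\sigma&=\big(\sinh a\sigma,\ e^{ia\tau}(2H\sinh a\sigma-ia\cosh a\sigma),\ 2H\big),\\
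F_\tau&=\big(0,\ e^{ia\tau}(a\sinh a\sigma+2iH\cosh a\sigma),\ a\big).
\end{align*}
As $a^2+4H^2=1$, we get
\begin{equation}\label{heldata}
\dif s^2=\dif\sigma^2+\cosh^2(a\sigma)\,\dif\tau^2,\qquad h=2H\sigma+a\tau.
\end{equation}
This is again the hyperbolic plane of curvature $K=4H^2-1$. By \eqref{C5}, $\nu=a\tanh a\sigma$ for one choice of the normal. Since $\Delta h=2Ha\tanh a\sigma$, equation \eqref{laph} shows that the mean curvature is $H$ for $\sigma\neq0$, hence everywhere. The screw motion surface of \cite[Example 3.1]{DDV}, taken from \cite{ST}, has the same data \eqref{heldata}, so it is congruent to this one by Lemma \ref{rigid}.
\end{example}

In the next two lemmas, $H\neq0$, the set $U$ is as in Lemma \ref{frame}, and neither $\nu$ nor $T$ vanishes on $U$. The first one treats the case where $T$ is principal.

\begin{lemma}\label{principal}
If $h_2\equiv0$ on $U$, then $\nu$ is constant on $U$ and $K=4H^2+c=c\nu^2$.
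\end{lemma}

\begin{proof}
By \eqref{F3}, $\nu k_2=h_1\omega(e_2)$. Multiplying by $2\mu^2/\nu$ and using \eqref{F4} and \eqref{F1}, we obtain $2\mu^2(H-\mu)=(2\mu+H)(m-\mu^2)$, that is,
\begin{equation}\label{quadratic}
3H\mu^2-2m\mu-Hm=0.
\end{equation}
Hence $\mu$ is constant, and so is $\nu$ by \eqref{F1}. As $h_1\neq0$, \eqref{F2} gives $k_1=0$. Thus $K=c\nu^2$ by \eqref{C1}, and $\mu=-H$. Now \eqref{quadratic} becomes $m=-3H^2$, which means $K=4H^2+c$.
\end{proof}

\begin{lemma}\label{nonprincipal}
If $h_1h_2\neq0$ on $U$, then $K=4H^2+c$, and on a non-empty open subset of $U$ we have
\begin{equation}\label{uvalue}
cu=2H(c\nu^2-K).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{F2}, $\nu_1h_2-\nu_2h_1=-2\mu h_1h_2\neq0$, so we may shrink $U$ and use $(\nu,h)$ as coordinates. Set
\[
v=3cu-2Hm,\qquad g=\frac{\nu}{\mu^2}=\frac{\nu}{H^2-K+c\nu^2}.
\]
The function $g$ depends only on $\nu$, and $g'=(H^2-K-c\nu^2)/\mu^4$ has at most two zeros. Shrinking $U$ again, we assume $g'\neq0$. Proposition \ref{key} says that
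\begin{equation}\label{partials}
\partial_\nu u=-2H\nu+gv,\qquad\partial_hu=2m\nu+Hgv.
\end{equation}
In particular,
\begin{equation}\label{difference}
\partial_hu-H\partial_\nu u=2(m+H^2)\nu.
\end{equation}
Equating the mixed partial derivatives in \eqref{partials} gives
\[
3cg\,\partial_hu=2m+Hg'v+3cHg\,\partial_\nu u,
\]
which, by \eqref{difference}, is
\begin{equation}\label{mixed}
Hg'v=6c(m+H^2)\nu g-2m.
\end{equation}
Since $Hg'\neq0$, it follows that $v$ is a function of $\nu$ alone. Therefore $\partial_hu=0$, and the second equation of \eqref{partials} becomes
\begin{equation}\label{vvalue}
H(3cu-2Hm)=-2m\mu^2.
\end{equation}
Differentiating \eqref{vvalue} yields $3H\partial_\nu u=-4m\nu$, whereas \eqref{difference} yields $H\partial_\nu u=-2(m+H^2)\nu$. So $4m=6(m+H^2)$, that is, $m=-3H^2$ and $K=4H^2+c$. With this value of $m$, \eqref{vvalue} reads $cu=2H(\mu^2-H^2)$, which is \eqref{uvalue}.
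\end{proof}

\begin{theorem}[Daniel, Domingos and Vit\'orio, \cite{DDV}]\label{main}
Let $\Sigma$ be a surface in $\M^2_c\times\R$, $c\neq0$, with constant mean curvature $H\neq0$ and constant intrinsic curvature $K$. Then
\begin{itemize}
\item either $K=0$, and $\Sigma$ is contained in a vertical cylinder over a curve of geodesic curvature $2H$,
\item or $c<0$ and $K=4H^2+c<0$, and up to an ambient isometry $\Sigma$ is contained in the ARL-surface of Example \ref{arl} or in the helicoidal surface of Example \ref{helicoid}.
\end{itemize}
\end{theorem}

\begin{proof}
By scaling, we assume $c=\pm1$. If $\nu\equiv0$, we are in Example \ref{cyl}. Otherwise, take a disk $U$ on which $\nu\neq0$; we shrink it whenever needed. By \eqref{laph}, $T$ is not identically zero on $U$, so we may assume $T\neq0$. If all points of $U$ were umbilical, $\nu$ would be constant by \eqref{C1}, and \eqref{C4} would give $HT=ST=0$, which is false. So we may assume that $U$ has no umbilical points and carries a principal frame. After shrinking $U$ once more, and possibly exchanging $e_1$ and $e_2$, either $h_2\equiv0$ or $h_1h_2\neq0$ on $U$. By Lemma \ref{rigid}, it remains to check the signs of $c$ and $K$ and to find local coordinates in which \eqref{arldata} or \eqref{heldata} holds.

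\smallskip
\emph{Case 1: $h_2\equiv0$.} By Lemma \ref{principal}, $\nu$ is constant and $c(1-\nu^2)=-4H^2$. Hence $c=-1$ and $K=4H^2-1=-\nu^2<0$. Let $a=\sqrt{-K}$. The reflection $t\mapsto-t$ preserves $H$ and changes the sign of $\nu$, so we may assume $\nu=a$. By \eqref{C5} and \eqref{laph}, the function $\sigma=h/(2H)$ satisfies $\|\nabla\sigma\|=1$ and $\Delta\sigma=a$. Thus $\divv(e^{-a\sigma}\nabla\sigma)=0$, and the rotation of $e^{-a\sigma}\nabla\sigma$ by $\pi/2$ is locally the gradient of a function $\tau$. In the coordinates $(\sigma,\tau)$ we obtain \eqref{arldata}.

\smallskip
\emph{Case 2: $h_1h_2\neq0$.} Let $D=c\nu^2-K=-\det S$. By Lemma \ref{nonprincipal}, $K=4H^2+c$ and we may assume $cu=2HD$. From \eqref{C4} and the Cayley-Hamilton identity $S^2=2HS+D\,\mathrm{Id}$ we get
\[
\|\nabla\nu\|^2=2Hu+D(1-\nu^2)=\frac Dc\,(4H^2+c-c\nu^2)=-\frac{D^2}{c}.
\]
Since $\nu$ is a coordinate, $\nabla\nu\neq0$. Hence $c=-1$, $D\neq0$, and $e=\nabla\nu/D$ is a unit vector field. Moreover,
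\[
\langle\nabla h,e\rangle=-\frac uD=2H,\qquad\text{so}\qquad\|\nabla h-2He\|^2=1-\nu^2-4H^2=D.
\]
Therefore $D=-K-\nu^2$ is positive, and $K<0$. Let $a=\sqrt{-K}$. As $|\nu|<a$, we can define functions $\sigma$ and $\tau$ by
\[
\nu=a\tanh a\sigma,\qquad h=2H\sigma+a\tau.
\]
Then $D=a^2/\cosh^2a\sigma$, $\nabla\sigma=e$ and $a\nabla\tau=\nabla h-2He$. So $\nabla\sigma$ and $\nabla\tau$ are orthogonal, with norms $1$ and $1/\cosh a\sigma$. In the coordinates $(\sigma,\tau)$ we obtain \eqref{heldata}.
\end{proof}

\begin{remark}\label{compare}
Since $u=-\langle\nabla\nu,\nabla h\rangle$, equation \eqref{mixed} is, after clearing denominators, the constant curvature case of the identity that \cite[Proposition 2.11]{DDV} derives from the Weitzenb\"ock-Bochner formula. There, the resulting rational expression for $u$ is substituted into a second order equation. Here we retain from \eqref{mixed} only that $u$ does not depend on $h$, and return to the first order system \eqref{partials}. This is why no polynomial of high degree appears.
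\end{remark}

\begin{remark}
Equations \eqref{quadratic} and \eqref{mixed} remain valid for $H=0$, where they read $m\mu=0$ and $m(K+2c\nu^2)=0$. Each forces $m=0$, the second because $\nu$ is then a coordinate. This recovers the value $K=c$ found in \cite[Theorem 4.2]{D15} for minimal surfaces of constant curvature that are not totally geodesic.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR}
U. Abresch and H. Rosenberg, \emph{A Hopf differential for constant mean curvature surfaces in $\s^2\times\R$ and $\h^2\times\R$}, Acta Math. \textbf{193} (2004), 141--174.

\bibitem{Ca}
\'E. Cartan, \emph{Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante}, Ann. Mat. Pura Appl. \textbf{17} (1938), 177--191.

\bibitem{CS}
R. Chaves and E. Santos, \emph{Hypersurfaces with constant principal curvatures in $\s^n\times\R$ and $\h^n\times\R$}, arXiv:1503.03507.

\bibitem{D09}
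B. Daniel, \emph{Isometric immersions into $\s^n\times\R$ and $\h^n\times\R$ and applications to minimal surfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6255--6282.

\bibitem{D15}
B. Daniel, \emph{Minimal isometric immersions into $\s^2\times\R$ and $\h^2\times\R$}, Indiana Univ. Math. J. \textbf{64} (2015), 1425--1445.

\bibitem{DDV}
B. Daniel, I. Domingos and F. Vit\'orio, \emph{Constant mean curvature isometric immersions into $\s^2\times\R$ and $\h^2\times\R$ and related results}, Ann. Inst. Fourier (Grenoble) \textbf{73} (2023), 203--249. Statement numbers and the description of the proof refer to arXiv:1911.12630.

\bibitem{DMN}
F. Dillen, M. I. Munteanu and A. I. Nistor, \emph{Canonical coordinates and principal directions for surfaces in $\h^2\times\R$}, arXiv:0910.2135.

\bibitem{ER}
J. M. Espinar and H. Rosenberg, \emph{Complete constant mean curvature surfaces in homogeneous spaces}, Comment. Math. Helv. \textbf{86} (2011), 659--674.

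\bibitem{Le}
M. L. Leite, \emph{An elementary proof of the Abresch-Rosenberg theorem on constant mean curvature immersed surfaces in $\s^2\times\R$ and $\h^2\times\R$}, Q. J. Math. \textbf{58} (2007), 479--487.

\bibitem{LC}
T. Levi-Civita, \emph{Famiglie di superficie isoparametriche nell'ordinario spazio euclideo}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. \textbf{26} (1937), 355--362.

\bibitem{Mo}
C. B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I. Analyticity in the interior}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem{ST}
R. Sa Earp and E. Toubiana, \emph{Screw motion surfaces in $\h^2\times\R$ and $\s^2\times\R$}, Illinois J. Math. \textbf{49} (2005), 1323--1362.

\end{thebibliography}

\end{document}
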